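# Squeezed few-body systems: Bounds from non-integer dimensions for short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A few-body system squeezed from three to two dimensions by a harmonic trap can be modeled by a spherical calculation in a non-integer dimension $d$. The analytic translation between $d$ and the trap has been derived only for oscillator interactions. We derive a translation with rigorous error bounds for all attractive superpositions of Gaussians, with arbitrary masses and trap strength. This class includes the Gaussian and Morse potentials used to test the method. The trapped ground-state energy is bounded from above and below by spherical calculations, and the bounds coincide for oscillators. We obtain the exact translation near $d=3$ and $d=2$, and show that the oscillator rule underestimates $d-2$ at strong squeezing for every short-range potential in the class. We also bound the width and deformation of the trapped state, and prove that a rescaled spherical wave function does not converge to it in the two-dimensional limit.

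## I. Introduction

Optical potentials can compress a cold gas along one axis until the motion in that direction freezes [1]. The resulting change of few-body bound states has been studied with harmonic traps [2] and with a compact coordinate [3]. A trap destroys spherical symmetry, and a partial-wave calculation becomes harder as the squeezing grows.

The $d$-method avoids this problem by removing the trap and treating the dimension as a continuous parameter [4,5]. It requires a rule that assigns a dimension to each trap frequency $\omega$. For two particles such a rule was first fitted to numerical results [6]. Garrido and Jensen [7] then solved the case of oscillator interactions of frequency $\omega_{pp}$, and found that the two energies agree when

$$2(d-2)\,\omega=(d-1)(3-d)\,\omega_{pp}. \tag{1}$$

They applied this rule to three bosons with Gaussian and Morse potentials, fixing $\omega_{pp}$ from the two-dimensional radius. They approximated the trapped wave function by rescaling one coordinate of the spherical one. The rule was later applied to Efimov states [8] and extended to $N$ particles squeezed along several axes [9]. For short-range forces its support is numerical, and no error bound is given in these works.

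Here we replace Eq. (1) by inequalities that hold for the short-range interaction itself. The main results are the energy bounds (16) and (20), the translation (23), and its exact limits (28).

The derivation combines three known ideas. We write the imaginary-time evolution as a positive mixture of Gaussians, as Mukherjee and Varadhan did for the polaron [10]. We compare geometries by Jensen's inequality, following Feynman [11]. We then use analytic properties of the kind known for Lyapunov exponents of one-dimensional Schrödinger operators [12]. One intermediate result is the concavity of the $N$-body energy in $d$. Its two-body counterpart, concavity in the angular momentum, is known [13].

Section II formulates the $d$-method, and Sec. III puts it on a common footing with the trap. The translation is derived in Sec. IV and wave functions are treated in Sec. V. Sections VI and VII apply the results to the potentials of Ref. [7], and Sec. VIII concludes. Two appendices contain the technical steps.

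## II. $N$ particles in $d$ dimensions

We set $\hbar$ and the normalization mass to one, and use $n=N-1$ mass-scaled Jacobi vectors $\mathbf x_a$. Their Gram matrix is $G_{ab}=\mathbf x_a\cdot\mathbf x_b$, and the squared hyperradius is $\rho^2=\operatorname{tr}G$. The particles are bosons or distinguishable. The interaction is

$$V=\tfrac12\omega_0^2\rho^2-U,\qquad U=\int e^{-\operatorname{tr}(KG)/2}\,\mu(dK). \tag{2}$$

Here $\mu$ is a positive measure on nonzero real positive semidefinite $n\times n$ matrices, with $\int(1+\operatorname{tr}K)\,\mu(dK)<\infty$. A pair Gaussian $e^{-\alpha r_{ij}^2}$ corresponds to a matrix $K$ of rank one and trace $2\alpha/m_{ij}$, where $m_{ij}$ is the reduced mass.

Short-range forces have $\omega_0=0$, while $U=0$ is the model behind Eq. (1). We work with $\omega_0>0$, where the spectrum is discrete. Appendix B carries the results over to $\omega_0=0$.

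On functions of $G$ the $d$-dimensional Laplacian is

$$\Delta_d=4\sum_{abc}G_{ab}\,\partial_{bc}\partial_{ca}+2d\sum_a\partial_{aa},\qquad \partial_{ab}=\frac{1+\delta_{ab}}2\frac{\partial}{\partial G_{ab}}. \tag{3}$$

For real $d>N-2$ it is self-adjoint with the weight $(\det G)^{(d-N)/2}$, see Appendix B. We call $d$ *admissible* if it is a positive integer or exceeds $N-2$. For $N\le4$ every $d\ge2$ is admissible.

The lowest energy of $-\Delta_d/2+V$ is denoted by $E_d$. Section III extends this definition to all $d>0$. We call a system *bound* if its lowest energy is an isolated eigenvalue with finite $\langle\rho^2\rangle$.

A calculation for a bound system at an admissible $d$ provides three numbers,

$$\Omega_d=\frac2n\frac{\partial E_d}{\partial d},\qquad b_d^2=\frac{2\langle\rho^2\rangle_d}{nd},\qquad k_d=\omega_0^2+\frac1n\int\operatorname{tr}K\,\mu_d(dK), \tag{4}$$

where $\mu_d(dK)=\langle e^{-\operatorname{tr}(KG)/2}\rangle_d\,\mu(dK)$. For short-range pair potentials $v_{ij}$,

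$$k_d=\frac1n\sum_{i<j}\left\langle\frac{v_{ij}'(r_{ij})}{m_{ij}\,r_{ij}}\right\rangle_d. \tag{5}$$

For an oscillator, $\Omega_d$, $b_d^{-2}$ and $\sqrt{k_d}$ all equal $\omega_0$. Their differences will control the error of the translation.

### A. The three-body case

For $N=3$ the matrix $G$ is equivalent to the three interparticle distances, and Eq. (3) is the full kinetic operator for zero total angular momentum. For unit masses the root-mean-square radius is $r_d=\langle\rho^2/3\rangle_d^{1/2}$, so that $b_3^2=r_{3D}^2$ and $b_2^2=3r_{2D}^2/2$. The prescription of Ref. [7] is Eq. (1) with $\omega_{pp}=b_2^{-2}$.

## III. Harmonic confinement

The relative motion of the squeezed system is governed by

$$H=-\tfrac12\sum_a\nabla_a^2+V+\tfrac12\omega^2\rho_z^2,\qquad \omega=b_{ho}^{-2}, \tag{6}$$

where $\rho^2=\rho_\perp^2+\rho_z^2$. Its lowest energy is $E_{Nb}=E_{ext}+E_{ho}$, with the zero-point energy $E_{ho}=n\omega/2$. We write $\omega_1=(\omega_0^2+\omega^2)^{1/2}$.

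A *geometry* is a list $\mathcal G=\{(d_a,\kappa_a)\}$, meaning that $d_a$ directions carry the oscillator frequency $\kappa_a>0$. Its lowest energy, with $-U$ included, is $\mathcal E(\mathcal G)$. Three geometries will be used:

- The trap is $\{(2,\omega_0),(1,\omega_1)\}$, with energy $E_{Nb}$.
- The $d$-method is $\{(d,\omega_0)\}$, with energy $E_d$.
- The $d$-method with an added spherical potential $\omega^2\rho^2/2$ is $\{(d,\omega_1)\}$, with energy $E_d^{\rm sph}(\omega)$.

### A. Expansion in Gaussians

Let $g$ be the normalized ground state of a geometry with $U=0$. We expand $Z_T=\langle g|e^{-TH}|g\rangle$ in powers of $U$. The series converges because $U$ is bounded. Each term is labeled by a sequence of kicks $\xi=\{(t_j,K_j)\}$ with $0<t_1<\dots<t_p<T$. We write $\int d\xi=\sum_{p\ge0}\int\prod_j dt_j\,\mu(dK_j)$.

For fixed $\xi$ the Cartesian directions decouple. In a direction with frequency $\kappa$ the wave function remains a Gaussian, $c(t)\,e^{-q^{\mathsf T}Q(t)q/2}$ with $q\in\mathbb R^n$ and $Q(0)=\kappa$. Between kicks, $\dot Q=\kappa^2-Q^2$ and $\dot c=-\frac12c\operatorname{tr}Q$. At a kick, $Q$ increases by $K_j$. The final overlap with the oscillator ground state is $e^{-\Gamma/2}$, where

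$$\Gamma(\kappa,\xi)=\int_0^T\operatorname{tr}Q\,dt+\ln\det\frac{Q(T)+\kappa}{2\kappa}. \tag{7}$$

Therefore

$$Z_T=\int d\xi\,\exp\Big[-\frac12\sum_ad_a\Gamma(\kappa_a,\xi)\Big],\qquad \mathcal E(\mathcal G)=-\lim_{T\to\infty}\frac{\ln Z_T}{T}. \tag{8}$$

The second equation holds because $g$ and the true ground state are both positive.

Equation (8) also holds for $\{(d,\kappa)\}$ with admissible non-integer $d$. By Eq. (3), the function $c^de^{-\operatorname{tr}(QG)/2}$ solves the evolution equation with the same $c$ and $Q$. The final overlap follows from $\int(\det G)^{(d-N)/2}e^{-\operatorname{tr}(CG)}dG\propto(\det C)^{-d/2}$.

The oscillator ground state defines a Gaussian process with covariance $e^{-\kappa|t-t'|}/2\kappa$. Averaging the kicks over this process gives a second expression,

$$\Gamma=n\kappa T+\ln\det(1+M),\qquad M_{ij}=\frac{e^{-\kappa|t_i-t_j|}}{2\kappa}K_i^{1/2}K_j^{1/2}. \tag{9}$$

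The covariance has the Fourier transform $1/(\nu^2+\kappa^2)$. The block matrix $M$ is therefore positive semidefinite and decreases with $\kappa$.

By Fischer's inequality, the determinant of a positive matrix is at most the product of the determinants of its diagonal blocks. Hence

$$0\le\Gamma-n\kappa T\le\sum_j\ln\det\Big(1+\frac{K_j}{2\kappa}\Big)\le\sum_j\frac{\operatorname{tr}K_j}{2\kappa}. \tag{10}$$

Splitting the time interval and using the same inequality gives $Z_{T+T'}\ge Z_TZ_{T'}$. Also, $Z_T\le e^{T\int d\mu}$. The limit in Eq. (8) thus exists for all $d_a>0$, and we take it as the definition of the energy when $d$ is not admissible.

### B. Comparison of two geometries

The integrand of Eq. (8), divided by $Z_T$, is a probability distribution for $\xi$. We denote its mean by $\mathbb E$. For any function $f\ge0$,

$$\mathbb E\sum_jf(K_j)=\int_0^Tdt\int\mu(dK)\,f(K)\,\frac{Z_T[t,K]}{Z_T}, \tag{11}$$

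where $Z_T[t,K]$ contains one additional kick. An additional kick cannot lower $\det(1+M)$, so the ratio is at most one.

With Eq. (10), this shows that $\mathbb E\,\Gamma(\kappa,\xi)/nT$ lies between $\kappa$ and $\kappa+{\rm const}/\kappa$, uniformly in $T$. Appendix A shows that these functions converge along a sequence $T\to\infty$ to an analytic function $\gamma(\kappa)$, which depends on $\mathcal G$. By Eq. (9), $\gamma(\kappa)-\kappa$ is nonincreasing.

For a second geometry $\mathcal G'$, the ratio $Z_T'/Z_T$ is the mean of an exponential. Jensen's inequality gives

$$\mathcal E(\mathcal G')\le\mathcal E(\mathcal G)+\frac n2\Big[\sum_ad_a'\gamma(\kappa_a')-\sum_ad_a\gamma(\kappa_a)\Big]. \tag{12}$$

We call $\mathcal G$ the *reference* geometry. The same function $\gamma$ serves for every $\mathcal G'$.

Write $\gamma_0=\gamma(\omega_0)$ and $\gamma_1=\gamma(\omega_1)$. The key property, proved in Appendix A, is

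$$\gamma_1^2\equiv\phi(\omega^2)=\gamma_0^2+\omega^2+\int_0^\infty\frac{\omega^2}{\omega^2+u}\,\sigma(du), \tag{13}$$

where $\sigma$ is a finite positive measure fixed by the reference geometry. For an oscillator $\sigma=0$. In general $\gamma_1^2\ge\gamma_0^2+\omega^2$, and the Cauchy–Schwarz inequality gives

$$\gamma_1\ge c\,\gamma_0+\omega\sqrt{1-c^2},\qquad 0\le c\le1. \tag{14}$$

## IV. Trap versus $d$-parameter

Take $\{(d,\omega_0)\}$ as the reference and change only the dimension. Equation (12) becomes $E_{\tilde d}\le E_d+\frac n2\gamma_0(\tilde d-d)$ for all $\tilde d>0$. It follows that **$E_d$ is concave and nondecreasing in $d$**, and that $\gamma_0=\Omega_d$ for this reference.

A concave function has at most countably many kinks. If one occurs, $\Omega_d$ denotes this value of $\gamma_0$, which lies between the two one-sided values of Eq. (4).

### A. Lower bound

For $2<d\le3$ define the conjugate dimension $d'=d/(d-2)$, so that $2/d+1/d'=1$. Hölder's inequality applied to Eq. (8) gives

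$$\int d\xi\,e^{-\Gamma(\omega_0)-\Gamma(\omega_1)/2}\le\Big(\int d\xi\,e^{-d\,\Gamma(\omega_0)/2}\Big)^{2/d}\Big(\int d\xi\,e^{-d'\Gamma(\omega_1)/2}\Big)^{1/d'}. \tag{15}$$

Next, use Eq. (12) with the reference $\{(d',\omega_1)\}$ and $\mathcal G'=\{(d,\omega_0)\}$. The result is $E^{\rm sph}_{d'}\ge E_d+\frac n2d'[\gamma_1-(d-2)\gamma_0]$. We bound the bracket by Eq. (14) with $c=d-2$. The two steps give, for every $N$, every $\omega$ and every $2<d\le3$,

$$\boxed{E_{Nb}\ \ge\ \frac2dE_d+\frac1{d'}E_{d'}^{\rm sph}(\omega)\ \ge\ E_d+E_{ho}\sqrt{(d-1)(3-d)}.} \tag{16}$$

Both bounds require only spherical calculations and can be maximized over $d$.

### B. Upper bound

Let the system be bound at an admissible $d$, and take $\{(d,\omega_0)\}$ as the reference. Two moments of $\sigma$ can then be controlled.

First choose $\mathcal G'=\{(d,\kappa)\}$ in Eq. (12). The two sides are differentiable and touch at $\kappa=\omega_0$, so their derivatives agree. The Hellmann–Feynman theorem gives $\partial\gamma/\partial\kappa^2=b_d^2/2$ at that point. Thus $\phi'(0)=\Omega_db_d^2$.

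Second, the ratio in Eq. (11) tends to $\langle e^{-\operatorname{tr}(KG)/2}\rangle_d$ when $t$ and $T-t$ are large. Equations (10) and (13) then imply

$$\sqrt{\Omega_d^2+\omega^2}\le\gamma_1\le\omega_1+\frac1n\int\ln\det\Big(1+\frac K{2\omega_1}\Big)\mu_d(dK). \tag{17}$$

The right side is at most $\omega_1+(k_d-\omega_0^2)/2\omega_1$. The limit of $\phi(\omega^2)-\omega^2$ at large $\omega$ is therefore at most $k_d$. In terms of $\sigma$, the two findings read

$$\int\frac{\sigma(du)}u=A_d\equiv\Omega_db_d^2-1,\qquad \int\sigma(du)\le B_d\equiv k_d-\Omega_d^2. \tag{18}$$

In particular $A_d\ge0$ and $B_d\ge0$.

The integrand of Eq. (13) is concave in $1/u$. Jensen's inequality bounds the integral by $A_dB\omega^2/(B+A_d\omega^2)$, where $B=\int\sigma(du)$. This increases with $B$, so the integral is at most

$$R_d(\omega)=\frac{A_dB_d\,\omega^2}{B_d+A_d\,\omega^2}, \tag{19}$$

with $R_d=0$ if $A_d=B_d=0$. Taking the trap as $\mathcal G'$ in Eq. (12), we obtain

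$$\boxed{E_{Nb}\ \le\ E_d+\frac n2\Big[\sqrt{\Omega_d^2+\omega^2+R_d(\omega)}-(d-2)\,\Omega_d\Big].} \tag{20}$$

For $U=0$, this bound and the first bound in Eq. (16) are equalities for every $d$.

Weaker versions need only integer dimensions. Let $D=E_3-E_2$ and $P=E_{Nb}-E_2$. Concavity gives $E_{2+c}\ge E_2+cD$ for $0\le c\le1$. Inserting this in the last member of Eq. (16) and maximizing over $c$ yields

$$P\ge\sqrt{D^2+E_{ho}^2}. \tag{21}$$

At $d=3$ we use $R_3\le A_3\omega^2$ in Eq. (20). The result increases with $\Omega_3$, and concavity gives $\Omega_3\le2D/n$. At $d=2$ we use $R_2\le B_2$. For a system bound in three or two dimensions, respectively, this gives

$$P^2\le D^2+\tfrac13D\langle\rho^2\rangle_3\,\omega^2,\qquad P^2\le\tfrac14n^2k_2+E_{ho}^2. \tag{22}$$

### C. The translation

Compare two traps by Eq. (12), with the weaker one as the reference. Since $\gamma(\kappa)-\kappa$ and $\omega_1-\omega$ are nonincreasing, $E_{ext}$ is nonincreasing in $\omega$. Together with Eq. (21), this shows $E_2\le E_{ext}\le E_3$.

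Assume that the system is bound in three dimensions. Then $\Omega_3\ge b_3^{-2}>0$, and $E_d$ increases strictly on $[2,3]$. The matching condition $E_d=E_{ext}$ therefore has exactly one solution $d(\omega)$ in this interval.

Let $\delta=d(\omega)-2$. For $\delta<c\le1$, concavity gives $E_{2+c}\ge E_{2+\delta}+\frac n2\Omega_3(c-\delta)$. Equation (16) at dimension $2+c$ then implies

$$\delta\,\Omega_3+\omega\ge c\,\Omega_3+\omega\sqrt{1-c^2}.$$

This also holds trivially for $0\le c\le\delta$. Maximizing over $c$ gives $\delta\,\Omega_3+\omega\ge(\Omega_3^2+\omega^2)^{1/2}$.

In the other direction, Eq. (20) at $d=d(\omega)$ gives $\delta\,\Omega_d+\omega\le(\Omega_d^2+\omega^2+R_d)^{1/2}$. Squaring both results, we find that the matching dimension obeys

$$\boxed{(d-1)(3-d)\,\Omega_3\ \le\ 2(d-2)\,\omega\ \le\ (d-1)(3-d)\,\Omega_d+\frac{R_d(\omega)}{\Omega_d}.} \tag{23}$$

The right inequality assumes that $d(\omega)$ is admissible and that the system is bound there. Equation (23) has no adjustable parameter, and it reduces to Eq. (1) for an oscillator.

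The bounds can also be used without matching the energies. Given a bound system at an admissible $d\in(2,3)$, choose $\omega=\Omega_d\sqrt{(d-1)(3-d)}/(d-2)$. Then $(\Omega_d^2+\omega^2)^{1/2}=\Omega_d/(d-2)$. We bound the square root in Eq. (20) by its tangent at $R_d=0$ and combine with Eq. (16):

$$0\le E_{Nb}-E_d-E_{ho}\sqrt{(d-1)(3-d)}\le\frac{n(d-2)R_d(\omega)}{4\Omega_d}. \tag{24}$$

The data at a single $d$ thus give a trap frequency, the energy in that trap, and an error bar.

The same steps cover the general traps of Ref. [9], with frequencies $\omega_i$ for $i=x,y,z$. For the lower bound we take the trap as the reference and apply Eq. (14) to each axis. For the upper bound we apply Eq. (19) to each axis. For any $0<c_i\le1$,

$$E_{c_x+c_y+c_z}+\frac n2\sum_i\omega_i\sqrt{1-c_i^2}\le E_{Nb}\le E_d+\frac n2\Big[\sum_i\sqrt{\Omega_d^2+\omega_i^2+R_d(\omega_i)}-d\,\Omega_d\Big]. \tag{25}$$

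### D. Weak and strong squeezing

Assume now that the system is bound in both two and three dimensions. For small $\omega$, Appendix B gives $E_3^{\rm sph}=E_3+\frac12\omega^2\langle\rho^2\rangle_3+o(\omega^2)$. At $d=3$, the first bound in Eq. (16) and the bound (20) then agree through second order:

$$E_{ext}=E_3-\tfrac12n\omega+\tfrac16\omega^2\langle\rho^2\rangle_3+o(\omega^2). \tag{26}$$

For large $\omega$, Eq. (22) gives $E_{ext}-E_2\le nk_2/4\omega$. To see that this coefficient is exact, collect the $z$-components of the Jacobi vectors in $z\in\mathbb R^n$ and write

$$H-E_{ho}-E_2=(H_2-E_2)+h_z+W.$$

Here $H_2$ is the planar Hamiltonian, $h_z$ is the trap oscillator minus its zero-point energy, and $W=V(G_\perp+zz^{\mathsf T})-V(G_\perp)$. All three terms are nonnegative. In any state within $\omega^{-2}$ of the lowest energy, each therefore has an expectation value of order $1/\omega$ or smaller.

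The operator $H_2$ has a fixed gap and $h_z$ has the gap $\omega$. Up to a phase, the state thus approaches $\Psi_2\,g_\omega(z)$ in norm. Here $\Psi_2$ is the planar ground state and $g_\omega\propto e^{-\omega z^2/2}$ is normalized.

In the variable $\zeta=\sqrt\omega\,z$, the nonnegative function $\omega W$ converges pointwise to

$$\tfrac12\omega_0^2\zeta^2+\tfrac12\int\zeta^{\mathsf T}K\zeta\;e^{-\operatorname{tr}(KG_\perp)/2}\mu(dK).$$

Fatou's lemma gives $\liminf\omega\langle W\rangle\ge nk_2/4$. Hence

$$E_{ext}=E_2+\frac{nk_2}{4\omega}+o(1/\omega). \tag{27}$$

Matching Eqs. (26) and (27) to $E_d$ gives the exact limits of the translation,

$$\boxed{3-d\sim\frac{\omega}{\Omega_3}\quad(\omega\to0),\qquad d-2\sim\frac{k_2}{2\,\Omega_2\,\omega}\quad(\omega\to\infty).} \tag{28}$$

The slopes are taken from inside the interval $[2,3]$.

The prescription of Ref. [7] gives instead $d_{\rm osc}-2\sim1/(2b_2^2\omega)$. Therefore

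$$\lim_{\omega\to\infty}\frac{d-2}{d_{\rm osc}-2}=(1+A_2)\Big(1+\frac{B_2}{\Omega_2^2}\Big). \tag{29}$$

A kink at $d=2$ could only increase this limit.

The ratio is strictly larger than one whenever $U\ne0$. To see this, expand the outer members of Eq. (17) at large $\omega_1$. The left one is $\omega_1+(\Omega_d^2-\omega_0^2)/2\omega_1+O(\omega_1^{-3})$. Since $\ln(1+x)\le x-x^2/[2(1+x)]$ for $x\ge0$, the right one is at most $\omega_1+(k_d-\omega_0^2)/2\omega_1-C/\omega_1^2$, with $C>0$. This excludes $k_d=\Omega_d^2$, so $B_d>0$.

The oscillator curve for $d$ as a function of $b_{ho}/r_{2D}$ is consequently not exact for any of these short-range potentials, even to leading order at strong squeezing.

## V. The wave function

Reference [7] approximates the trapped state by a spherical function with $z$ replaced by $z/s$. Any such function has $s^2=2\langle\rho_z^2\rangle/\langle\rho_\perp^2\rangle$. We use this ratio to define the deformation of the true state $\Psi_{ext}$, which we assume to be bound.

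Take the trap as the reference geometry and vary its two frequencies separately. The tangency argument of Sec. IV B gives

$$\langle\rho_z^2\rangle=\frac{n\,\phi'(\omega^2)}{2\gamma_1},\qquad\langle\rho_\perp^2\rangle=\frac{n\,\phi'(0)}{\gamma_0}. \tag{30}$$

Equation (13) implies $1\le\phi'(\omega^2)\le(\gamma_1^2-\gamma_0^2)/\omega^2\le\phi'(0)$.

Put $y=n\gamma_1/2$ and $x=n(\gamma_1-\gamma_0)/2$. Comparison with $d=2$ and $d=3$ through Eq. (12) gives $y\le P$ and $0\le x\le P-D$. By Eq. (30), $\omega^2\langle\rho_z^2\rangle$ lies between $E_{ho}^2/y$ and $2x-x^2/y$. The latter is at most $2x-x^2/P$, which increases for $x\le P$. Hence

$$\frac{E_{ho}^2}{P}\le\omega^2\langle\rho_z^2\rangle\le\frac{P^2-D^2}{P}. \tag{31}$$

In the same way $s^4\le\gamma_0^2/\gamma_1^2\le1-\omega^2/\gamma_1^2$, so that

$$s^4\le1-\frac{E_{ho}^2}{P^2}. \tag{32}$$

Both results remain valid when $P$ is replaced by an upper bound from Eq. (20) or (22), so no trap calculation is needed. For an oscillator they are equalities, and Eq. (32) becomes the relation $s^{-4}=1+\omega^2/\omega_{pp}^2$ of Ref. [7].

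Reference [7] also argues that the best overlap $\mathcal O$ between $\Psi_{ext}$ and the rescaled function equals one in the two-dimensional limit. This fails as $\omega\to\infty$ whenever $U\ne0$ and the planar system is bound.

By Sec. IV D we may replace $\Psi_{ext}$ by $\Psi_2g_\omega$. Undoing the rescaling turns this into $f_\nu=\Psi_2g_\nu$, with $\nu=s^2\omega$. The largest squared overlap of $f_\nu$ with a normalized rotationally invariant function is

$$p(\nu)=\int d\mathcal R\,\langle f_\nu|\mathcal Rf_\nu\rangle,$$

where the integral is the average over rotations. The function $p$ is continuous.

Consider a rotation that tilts the $z$-axis by $0<\theta<\pi$. As $\nu\to\infty$, the distribution of $\rho_z/\rho$ concentrates at 0 in the state $f_\nu$. In the rotated state it tends to a distribution with no weight at 0. As $\nu\to0$, the two distributions concentrate at $1$ and $|\cos\theta|$. In both limits the integrand vanishes, and so $p\to0$. Thus $p$ attains its maximum at some finite $\nu>0$.

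If this maximum were one, $\Psi_2g_\nu$ would be rotationally invariant. Exchanging axes would force $\Psi_2\propto e^{-\nu\rho_\perp^2/2}$. The Schrödinger equation would then make the bounded function $U$ constant on planar configurations, contrary to Eq. (2). Therefore

$$\limsup_{\omega\to\infty}\ \sup_{d,s}\,\mathcal O<1. \tag{33}$$

The correct limiting state is the product $\Psi_2g_\omega$. The deficit in Eq. (33) may be small, so this does not conflict with the large overlaps reported in Ref. [7] at finite squeezing.

## VI. Results: Two-body potentials

The attractive Gaussians A$_g$ and B$_g$ of Ref. [7] have the form (2). The Morse potentials A$_m$ and B$_m$ are $S(e^{-2r}-2e^{-r})$ with $S>0$. From the identity $e^{-ar}=\frac a{2\sqrt\pi}\int_0^\infty\alpha^{-3/2}e^{-a^2/4\alpha}e^{-\alpha r^2}d\alpha$ we obtain

$$2e^{-r}-e^{-2r}=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-1/(4\alpha)}-e^{-1/\alpha}}{\alpha^{3/2}}\,e^{-\alpha r^2}\,d\alpha. \tag{34}$$

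The weight is positive and falls as $\alpha^{-5/2}$, so its first moment is finite. All four potentials therefore satisfy our assumptions, as does any other strength of the same sign.

Some restriction on the potential is necessary. Confine a pair by hard walls to $\rho_1<\rho<\rho_2$. The centrifugal term $(d-1)(d-3)/8\rho^2$ gives $0<D\le1/(8\rho_1^2)$. The variational principle gives $E_{Nb}-E_3\le\omega^2\rho_2^2/6$. At small $\omega$, Eq. (21) would require this difference to be at least $\omega^2\rho_1^2$ to leading order. That is false when $\rho_2^2<6\rho_1^2$.

## VII. Results: Three identical bosons

For three unit masses, Eqs. (21) and (22) give

$$\sqrt{D^2+\omega^2}\ \le\ E_{ext}+\omega-E_2\ \le\ \sqrt{D^2+D\,r_{3D}^2\,\omega^2}. \tag{35}$$

This is the crudest form of the bounds, but it can be evaluated from published data. Table I contains only values from Tables II and III of Ref. [7] and arithmetic on them. Those values were computed with $s$-wave Faddeev components, so the table is an illustration and plays no part in the proofs.

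**Table I.** The interval (35) at the largest tabulated $b_{ho}$, and the matching dimension at the smallest. The last column uses $\omega_{pp}=b_2^{-2}$.

| Potential | $D$ | $Dr_{3D}^2$ | $b_{ho}$ | Interval for $E_{ext}$ | $b_{ho}$ | $d$, Ref. [7] | $d$, Eq. (1) |
|---|---|---|---|---|---|---|---|
| A$_g$ | 2.019 | 2.36 | 1.5 | −0.75 to −0.69 | 0.8 | 2.523 | 2.474 |
| B$_g$ | 7.445 | 1.13 | 0.6 | −21.70 to −21.64 | 0.4 | 2.489 | 2.457 |
| A$_m$ | 0.540 | 2.62 | 1.5 | −0.39 to −0.19 | 0.8 | 2.173 | 2.159 |
| B$_m$ | 1.890 | 1.36 | 0.6 | −4.14 to −3.75 | 0.4 | 2.205 | 2.139 |

All four cases satisfy $Dr_{3D}^2\ge1$, as Eq. (35) requires. For the Gaussians the intervals have widths of about 3% and 1% of $D$. The Morse cases are squeezed more strongly relative to their size, and their intervals are wide. The full bounds (16) and (20), optimized over $d$, are at least as tight, but we have not evaluated them numerically.

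At the strongest tabulated squeezing, the published dimension exceeds the oscillator value for all four potentials. This is the sign that Eq. (29) requires asymptotically. For B$_m$, Ref. [7] noted the discrepancy and mentioned numerical inaccuracy as a possible source. Equation (29) shows that at sufficiently strong squeezing a deviation of this sign remains in an exact calculation.

## VIII. Summary and conclusions

For attractive superpositions of Gaussians, the ground-state energy of a squeezed few-body system is enclosed by spherical calculations, Eqs. (16) and (20). The bounds hold for arbitrary masses and trap frequency. The lower bound holds for all $N$, and the upper bound at every admissible dimension where the system is bound.

The oscillator rule is the equality case of the two-sided translation (23). Its frequency is replaced by the slope of $E_d$, and the remainder is controlled by two expectation values. The limits (28) are exact, and they show that the oscillator rule is not universal. The same method bounds the width and deformation of the trapped state.

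The results concern ground states, and they do not cover potentials with a repulsive core. The upper bound is asymptotically exact at both ends of the crossover. For the lower bound we have shown this at weak squeezing only. At strong squeezing it tends to $E_2$ after subtraction of $E_{ho}$, but it need not reproduce the $1/\omega$ term.

## Appendix A: Analytic properties of $\gamma$

Let $\operatorname{Re}\kappa>0$. Let the matrix $Y(t)$ solve $\ddot Y=\kappa^2Y$ between kicks, with $Y(0)=1$, $\dot Y(0)=\kappa$, and a jump $K_jY$ in $\dot Y$ at $t_j$. For a nonzero complex vector $v$, put $y=Yv$ and $J=\operatorname{Re}(\bar\kappa\,y^\dagger\dot y)$. Between kicks,

$$\dot J=\operatorname{Re}\kappa\,\big(|\dot y|^2+|\kappa|^2|y|^2\big)\ge0.$$

The jumps of $J$ are $\operatorname{Re}\kappa\;y^\dagger K_jy\ge0$. Thus $J(t)\ge J(0)=|\kappa|^2|v|^2$.

It follows that $Y$ is invertible, and that $Q=\dot YY^{-1}$ is the analytic continuation of the matrix in Sec. III A. Each eigenvalue $q$ of $Q$ satisfies $\operatorname{Re}(\bar\kappa q)>0$, so $q+\kappa$ avoids $(-\infty,0]$. Principal logarithms of $q+\kappa$ and $2\kappa$ therefore continue Eq. (7) to the whole right half-plane, with

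$$e^\Gamma=\det\frac{\dot Y(T)+\kappa Y(T)}{2\kappa}.$$

Since $|\dot y+\kappa y|^2\ge4J\ge4|\kappa|^2|v|^2$, all singular values of this matrix are at least one. Hence

$$\operatorname{Re}\Gamma\ge0. \tag{A1}$$

Now let $\operatorname{Im}\kappa>0$ as well. The quantity $\operatorname{Im}(y^\dagger\dot y)$ starts positive, has no jumps, and has the derivative $\operatorname{Im}(\kappa^2)|y|^2\ge0$. All eigenvalues of $Q$ then lie in the upper half-plane. The only term of Eq. (7) with a negative imaginary part is $-n\ln2\kappa$, and so

$$\operatorname{Im}\Gamma\ge-n\pi/2. \tag{A2}$$

By Eq. (A1) and the Schwarz lemma, $|\Gamma(\kappa,\xi)|\le C\,\Gamma(1,\xi)$ on each compact subset of the half-plane, with $C$ independent of $\xi$ and $T$. The functions $\mathbb E\Gamma/nT$ are thus analytic and locally uniformly bounded. Montel's theorem gives a convergent sequence with an analytic limit $\gamma$.

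By Eqs. (A1) and (A2), $\gamma$ maps the first quadrant into its closure. Consequently $\phi(\lambda)=\gamma\big(\sqrt{\omega_0^2+\lambda}\big)^2$ is analytic off the negative real axis, is nonnegative for $\lambda>0$, and has $\operatorname{Im}\phi\ge0$ for $\operatorname{Im}\lambda>0$. Every such function has the representation

$$\phi(\lambda)=\phi(0^+)+\beta\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+u}\,\sigma(du),$$

with $\beta\ge0$ and a positive measure obeying $\int\sigma(du)/(1+u)<\infty$ (Ref. [14], Theorem 6.2). Since $0\le\gamma-\kappa\le{\rm const}/\kappa$, the difference $\phi(\lambda)-\lambda$ is bounded for $\lambda\ge0$. Hence $\beta=1$ and $\sigma$ is finite, which is Eq. (13).

## Appendix B: The $d$-dimensional operator and the limit $\omega_0\to0$

With $w=(\det G)^{(d-N)/2}$, Eq. (3) can be written as

$$\Delta_df=4w^{-1}\sum_{abc}\partial_{ab}\big(w\,G_{bc}\,\partial_{ca}f\big).$$

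The boundary flux carries the factor $w\det G$, which vanishes at $\det G=0$ when $d>N-2$. The operator is therefore symmetric on smooth, rapidly decreasing functions of $G$.

For $\omega_0>0$ and $U=0$, the Hamiltonian preserves each finite-dimensional space of polynomials of bounded degree multiplied by $e^{-\omega_0\rho^2/2}$. The union of these spaces is dense. The Hamiltonian is thus essentially self-adjoint, with the discrete oscillator spectrum. Adding the bounded function $-U$ preserves essential self-adjointness and discreteness. The kinetic energy is a gradient form with a positive weight on a connected domain, so a ground state is unique and positive.

By Eqs. (12) and (13), all energies are nondecreasing in $\omega_0$. They are bounded below by $-\int d\mu$, so they converge as $\omega_0\downarrow0$. For the trap and for admissible $d$, the variational principle identifies the limit with the lowest energy at $\omega_0=0$. For other $d$ the limit is the definition. Concavity, monotonicity and the lower bounds pass to the limit. The slopes $\Omega_d$ remain bounded, and their limit points are supporting slopes of the limiting concave function.

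It remains to treat expectation values. Let a bound system have Hamiltonian $H$, energy $E$ and ground state $\psi$. Let $\psi_\epsilon$ be the ground state of $H+\epsilon^2\rho^2/2$. Using $\psi$ as a trial function gives

$$\langle H-E\rangle_\epsilon+\tfrac12\epsilon^2\langle\rho^2\rangle_\epsilon\le\tfrac12\epsilon^2\langle\rho^2\rangle_\psi.$$

Both terms on the left are nonnegative. The gap above $E$ implies $\psi_\epsilon\to\psi$ in norm, so the expectation values of bounded functions converge. These include $k_d$ and the integral in Eq. (17).

The inequality also gives $\langle\rho^2\rangle_\epsilon\le\langle\rho^2\rangle_\psi$. With Fatou's lemma, this proves convergence of $\langle\rho^2\rangle$, and in the trap of $\langle\rho_z^2\rangle$ and $\langle\rho_\perp^2\rangle$ separately. It follows that the energy shift is $\frac12\epsilon^2\langle\rho^2\rangle_\psi+o(\epsilon^2)$, as used in Eq. (26).

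Taking $\epsilon=\omega_0\to0$ now establishes, for purely short-range interactions, the upper bounds, the inequality between the outer members of Eq. (17), and Eqs. (31) and (32). The remaining arguments of Secs. IV C, IV D and V use only these results and apply directly at $\omega_0=0$.

## References

[1] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] J. Levinsen, P. Massignan, and M. M. Parish, Phys. Rev. X **4**, 031020 (2014).

[3] J. H. Sandoval *et al.*, J. Phys. B **51**, 065004 (2018).

[4] E. Nielsen, D. V. Fedorov, A. S. Jensen, and E. Garrido, Phys. Rep. **347**, 373 (2001).

[5] E. Garrido, A. S. Jensen, and R. Álvarez-Rodríguez, Phys. Lett. A **383**, 2021 (2019).

[6] E. Garrido and A. S. Jensen, Phys. Rev. Research **1**, 023009 (2019), arXiv:1909.03762.

[7] E. Garrido and A. S. Jensen, Phys. Rev. Research **2**, 033261 (2020), arXiv:2007.15900.

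[8] E. Garrido and A. S. Jensen, Phys. Lett. A **385**, 126982 (2021), arXiv:2008.07392.

[9] E. Garrido and A. S. Jensen, Few-Body Syst. **65**, 35 (2024), arXiv:2403.06519.

[10] C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. **73**, 350 (2020).

[11] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[12] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).

[13] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).

[14] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, 2012).
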